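\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hcentering,hscale=0.7,vscale=0.79]{geometry}

\newtheorem*{mainthm}{Main Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erz}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
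\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\mat}{\mathbf{M}}
\DeclareMathOperator{\psd}{\mathbf{P}}
\DeclareMathOperator{\RC}{\mathcal{RC}}

\begin{document}

\title[Regular polytopes with prescribed realization cones]
{Abstract regular polytopes \\ with prescribed realization cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ladisch has shown that the realization cone of a finite abstract regular
polytope is a direct product of cones of positive semi-definite matrices
over the real numbers, the complex numbers or the quaternions. We prove a
converse. In every rank $n\geq 4$, every such product, multiplied by any
sufficiently large number of rays, is the realization cone of infinitely
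many finite regular polytopes whose facets are simplices. This
classifies the realization cones in each of these ranks up to a factor
$\RR_{\geq0}^N$. In particular, the types and the essential Wythoff
dimensions of all non-polyhedral subcones can be prescribed at the same
time.

We also show that every such product is a direct factor of the
realization cone of a finite regular polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

The realizations of a finite abstract regular polytope, taken up to
congruence, form a convex cone, which was introduced by
McMullen~\cite{mcmullen89} and studied further by McMullen and
Monson~\cite{mcmullenmonson03}. Ladisch~\cite{ladisch16} described this
cone in terms of the representations of the automorphism group. The
purpose of this paper is to find out which of the cones allowed by his
description really occur.

We need some notation to state the result. Let $G$ be a finite group
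acting transitively on a set $\Omega$, and let $\RC(G,\Omega)$ be the
realization cone. For a regular polytope $\mathcal P$ with automorphism
group $G$ and vertex set $\Omega$, we write $\RC(\mathcal P)$ instead.
Decompose the permutation character as $\sum_\sigma m_\sigma\sigma$,
where $\sigma$ runs through the characters of the simple
$\RR G$-modules. The number $m_\sigma$ is known as the \emph{essential
Wythoff dimension}. The endomorphism ring $\DD_\sigma$ of a module
affording $\sigma$ is $\RR$, $\CC$ or $\HH$. Finally, let
\[ \psd_m(\DD)=\{AA^*\mid A\in\mat_m(\DD)\} \]
be the cone of positive semi-definite hermitian $m\times m$ matrices
over $\DD$. For $m=1$ this is the ray $\RR_{\geq 0}$, and for $m\geq2$
it is not polyhedral. The main theorem of~\cite{ladisch16} says that
\begin{equation}\label{eq:ladisch}
  \RC(G,\Omega)\cong\prod_{\sigma}\psd_{m_\sigma}(\DD_\sigma).
\end{equation}
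It leaves open which families $(\DD_\sigma,m_\sigma)$ come from
polytopes, or even from transitive $G$-sets. We prove the following.

\begin{mainthm}
Let $n\geq4$, let $\DD_1,\dotsc,\DD_k\in\{\RR,\CC,\HH\}$, and let
$m_1,\dotsc,m_k\geq2$ be integers. There is a number $N_0$ such that for
every $N\geq N_0$, there are infinitely many finite abstract regular
polytopes $\mathcal P$ of rank $n$ with
\[ \RC(\mathcal P)\cong
   \RR_{\geq0}^{N}\times\psd_{m_1}(\DD_1)\times\dotsm\times
   \psd_{m_k}(\DD_k). \]
More precisely, exactly $N$ characters $\sigma$ have $m_\sigma=1$, and
the characters with $m_\sigma\geq 2$ can be listed as
$\sigma_1,\dotsc,\sigma_k$ with $\DD_{\sigma_i}\cong\DD_i$ and
$m_{\sigma_i}=m_i$. The facets of $\mathcal P$ are simplices, and its
automorphism group acts faithfully on the vertices.
\end{mainthm}

Call two cones \emph{stably isomorphic} if they become isomorphic after
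each is multiplied by a suitable number of rays. Together
with~\eqref{eq:ladisch}, the theorem shows that in each fixed rank
$n\geq4$, the realization cones of regular polytopes are, up to stable
isomorphism, \emph{exactly} the finite products of cones $\psd_m(\DD)$.
In this sense, the class of regular $4$-polytopes already yields the
realization cones of all transitive $G$-sets. The rays cannot be omitted
altogether, since the trivial character always contributes one.

Earlier work on this problem concerns the existence of a single subcone
of a given kind. Herman and Monson~\cite{hermanmonson04} asserted that
$m_\sigma\leq 1$ for polytopes unless $\DD_\sigma=\RR$. Ladisch disproved
this by means of polyhedra with group $\PSL(2,p)$, for which
$\DD_\sigma=\CC$ and $m_\sigma$ is arbitrarily
large~\cite[Theorem~4.5]{ladisch16}. The existence of characters of
quaternion type was asked for in~\cite[Problem~23]{schulteweiss06}. It
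was established by Cameron, Herman and Leemans~\cite{chl22}, who also
found by computer a polyhedron with group $\PSU(5,3)$ for which such
characters have $m_\sigma>0$. In these examples the vertex stabilizer is
small, so that multiplicities are large. They are not prescribed, and the
other subcones are not controlled. The main difficulty in our theorem is
to force all unwanted multiplicities to be at most~$1$.

The proof has two parts. In Sections~\ref{sec:wreath}
to~\ref{sec:lift}, we show how to turn a suitable transitive permutation
group into a regular polytope, so that the realization cone gains
precisely one ray. Here we glue permutation diagrams, a technique which
is familiar from the study of alternating quotients~\cite{everitt00} and
of string C-groups~\cite{pellicer08}. The device of combining a prime
degree with an element of bounded support is taken from
Wilton~\cite{wilton12}. In Section~\ref{sec:prescribed}, we construct
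suitable permutation groups with prescribed multiplicities and finish the
proof. This uses the subgroups of extraspecial $2$-groups that belong to
orthogonal spreads, as in the work of Calderbank, Cameron, Kantor and
Seidel~\cite{ccks97}. Neither computer calculations nor the
classification of the finite simple groups are needed.

Finally, Section~\ref{sec:polyhedra} treats rank $3$. There we can still
prescribe any finite list of subcones, but we do not control the
remaining ones.

\section{Realization cones and centralizer rings}
\label{sec:prelim}

Groups act from the right, and $K'$ is the commutator subgroup of $K$.
A \textbf{realization} of a transitive $G$-set $\Omega$ is a $G$-map from
$\Omega$ to a euclidean space on which $G$ acts orthogonally. The
\textbf{realization cone} $\RC(G,\Omega)$ is the set of Gram matrices of
realizations, that is, the set of $G$-invariant positive semi-definite
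real $\Omega\times\Omega$ matrices. The \textbf{centralizer ring} of all
$G$-invariant matrices is
\[ \End_{\RR G}(\RR\Omega)\cong\prod_\sigma\mat_{m_\sigma}(\DD_\sigma). \]
By the uniqueness of the Wedderburn decomposition, this algebra
determines the pairs $(\DD_\sigma,m_\sigma)$ with $m_\sigma>0$. It
therefore determines the realization cone, by~\eqref{eq:ladisch}, and we
will mostly work with the algebra. If $S$ is a simple module affording
$\sigma$, then $m_\sigma$ is the dimension over $\DD_\sigma$ of the fixed
space of a point stabilizer on $S$~\cite[Lemma~3.3]{ladisch16}.

For $\DD=\RR$, $\CC$, $\HH$, let $T(\DD)$ be the group $\{\pm1\}$,
$\{\pm1,\pm i\}$, $\{\pm1,\pm i,\pm j,\pm k\}$, respectively. It spans
$\DD$ over $\RR$. Thus right multiplication makes $\DD$ a simple
$\RR T(\DD)$-module with endomorphism ring isomorphic to $\DD$. This
module is induced from the nontrivial character of $\{\pm1\}$.

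A \textbf{string group} is a group with distinguished generating
involutions $s_0,\dotsc,s_{n-1}$ such that $s_i$ and $s_j$ commute when
$\abs{i-j}\geq2$. It is a \textbf{string C-group} if
$\erz{s_i\mid i\in I}\cap\erz{s_i\mid i\in J}=\erz{s_i\mid i\in I\cap J}$
for all sets of indices $I$ and $J$. The string C-groups are the
automorphism groups of the abstract regular polytopes of rank
$n$~\cite[Section~2E]{arp}. The vertices of the polytope are the cosets
of $\erz{s_1,\dotsc,s_{n-1}}$, and its facets have the group
$\erz{s_0,\dotsc,s_{n-2}}$. We use two standard
criteria~\cite[2E16 and 2E17]{arp}.

\begin{lemma}\label{l:criteria}
Let $G=\erz{s_0,\dotsc,s_{n-1}}$ be a string group and
$F=\erz{s_0,\dotsc,s_{n-2}}$. Each of the following conditions implies
that $G$ is a string C-group.
\begin{enumthm}
\item\label{it:flag} $F$ is a string C-group, and
 $F\cap\erz{s_j,\dotsc,s_{n-1}}=\erz{s_j,\dotsc,s_{n-2}}$ for
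 $1\leq j\leq n-1$.
\item\label{it:quot} There is a homomorphism onto a string C-group of
 rank $n$ which respects the distinguished generators and is injective on
 $F$.
\end{enumthm}
\end{lemma}

We also need two theorems of Jordan;
see~\cite[Theorems~3.3D and~3.3E]{dixonmortimer}.

\begin{thm}\label{t:jordan}
Let $G$ be a primitive permutation group of finite degree $d$. Each of
the following conditions implies that $G$ contains the alternating group.
\begin{enumthm}
\item\label{it:mindeg} Some nontrivial element of $G$ moves at most $\mu$
 points, and $d$ exceeds a certain bound depending only on $\mu$.
\item\label{it:pcycle} $G$ contains a cycle of prime length $p\leq d-3$.
\end{enumthm}
\end{thm}

\section{Subgroups of wreath products}
\label{sec:wreath}

Let $K$ be a finite group and $Y$ a finite set. We write the elements of
$K\wr\Sym(Y)=K^Y\rtimes\Sym(Y)$ as $a\pi$, with $a\in K^Y$ and
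$\pi\in\Sym(Y)$, and we call $a_y$ the \textbf{component} of $a\pi$ at
$y$. If $K$ acts on $X$, then the wreath product acts on $X\times Y$ by
$(x,y)a\pi=(xa_y,y\pi)$. We consider the normal subgroup
\[ \Alt_K(Y)=\Bigl\{a\pi\Bigm|\pi\in\Alt(Y),\
     \prod_{y\in Y}a_y\in K'\Bigr\}, \]
and call $\Alt_K(Y)\cap K^Y$ its \textbf{base group}.

Assume $\abs Y\geq5$. The base group is generated by the
\emph{elementary} elements, which have components $a^{-1}$ and $a$ at two
points and $1$ elsewhere. Indeed, any element of the base group can be
reduced by elementary ones to an element with at most one nontrivial
component, which then lies in $K'$, and the commutator of
$(a,a^{-1},1,\dotsc)$ and $(b,1,b^{-1},\dotsc)$ is $([a,b],1,1,\dotsc)$.
Moreover, for $d\in K^Y$ and a $3$-cycle $c=(\alpha,\beta,\gamma)$,
\begin{equation}\label{eq:elem}
  d_\beta=d_\gamma=1\quad\Longrightarrow\quad
  d^{-1}d^c\text{ is elementary, with component $d_\alpha$ at $\beta$.}
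\end{equation}
It follows that $\Alt_K(Y)$ is perfect. If $K$ is transitive on $X$, then
$\Alt_K(Y)$ is transitive on $X\times Y$.

\begin{lemma}\label{l:generate}
Let $K_0\leq K$ be finite groups, and let $\Delta$ be a set of odd size
which is sufficiently large in terms of $\abs K$. Suppose that
$H\leq K_0\times(K\wr\Sym(\Delta))$ has the following properties.
\begin{enumthm}
\item The image of $H$ in $\Sym(\Delta)$ contains $\Alt(\Delta)$.
\item There is $h\in H$ such that every element of $K$ is the component
 of $h$ at some fixed point of $h$ in $\Delta$.
\end{enumthm}
Then $H$ contains $1\times\Alt_K(\Delta)$.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime not dividing $\abs K$, and assume
$\abs\Delta\geq2p+1$. Say that an element is a \emph{pure cycle} on
$S\subseteq\Delta$ if it has order $\abs S$, induces a cycle with support
$S$ on $\Delta$, and has trivial components both in $K_0$ and outside
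$S$. The product of the components along a pure cycle is $1$. So for any
$\delta\in S$, we can make all its components trivial by conjugating with
an element of $K^{S\setminus\{\delta\}}$. We call this
\emph{straightening}. It does not change pure cycles on sets which meet
$S$ at most in $\delta$.

The kernel of $H\to\Sym(\Delta)$ has order prime to $p$. Hence a
$p$-cycle lifts to an element $g\in H$ of order $p$, and $g$ is a pure
cycle since $K$ has no elements of order $p$. Choose a conjugate $g'$ of
$g$ in $H$ whose support meets that of $g$ in exactly one point. By
straightening both, we see that $[g,g']$ is a pure cycle on three points.
By conjugation, $H$ contains a pure cycle on every set of three points.

As $\abs\Delta$ is odd, we can cover $\Delta$ by a sequence of triples
such that each triple after the first meets the union of its predecessors
in exactly one point. Straighten pure cycles on these triples one after
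the other. The resulting $3$-cycles generate $\Alt(\Delta)$. Since
$\Alt_K(\Delta)$ is normal in the wreath product, we may thus assume that
$\Alt(\Delta)\leq H$. The components of $h$ at its fixed points have been
replaced by conjugates, so they still meet every conjugacy class of $K$.

Write $h=\pi b$ with $\pi\in\Sym(\Delta)$ and $b\in K_0\times K^\Delta$.
At the fixed points of $\pi$, the elements $h$ and $b$ have the same
components. For $c\in\Alt(\Delta)$ we have $c^b=(\pi c\pi^{-1})^h\in H$,
and so $b^{-1}b^c\in H\cap K^\Delta$. There is a point $\delta_1$ with
$b_{\delta_1}=1$. If $\delta\neq\delta_1$ and $c$ is a $3$-cycle with
$\delta_1c=\delta$, then $b^{-1}b^c$ has at most three nontrivial
components, and its component at $\delta$ is $b_\delta^{-1}$.

Fix distinct points $\alpha,\beta,\gamma\in\Delta$, and consider the
subgroup
\[ K_1=\{d_\alpha\mid d\in H\cap K^\Delta,\ d_\beta=d_\gamma=1\} \]
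of $K$. Conjugating the elements just found by $\Alt(\Delta)$, we see
that $K_1$ meets every conjugacy class of $K$. A finite group is not the
union of the conjugates of a proper subgroup, so $K_1=K$.
By~\eqref{eq:elem}, $H$ contains all elementary elements, and the lemma
follows.
\end{proof}

\section{Actions of a Coxeter group}
\label{sec:actions}

From now until the end of Section~\ref{sec:prescribed}, we fix $n\geq4$
and let $\Gamma=\erz{s_0,\dotsc,s_{n-1}}$ be the string Coxeter group
$[3,\dotsc,3,\infty]$. We set $r=s_{n-2}$, $t=s_{n-1}$ and
\begin{align*}
 \Gamma_0&=\erz{s_1,\dotsc,s_{n-1}}, & F&=\erz{s_0,\dotsc,s_{n-2}},\\
 F_0&=\erz{s_1,\dotsc,s_{n-2}}, & R&=\erz{s_0,\dotsc,s_{n-3}}.
\end{align*}
We identify $F$ with the symmetric group on the letters $0,\dotsc,n-1$ by
$s_i=(i,i+1)$. Then $F_0$ is the stabilizer of $0$, and $R$ is the
stabilizer of $n-1$. To give a $\Gamma$-set is the same as to give an
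$F$-set and a permutation $t$ with $t^2=1$ that commutes with $R$.

\begin{thm}\label{t:actions}
For every $u\geq1$, there are arbitrarily large finite $\Gamma$-sets $Y$
with the following properties.
\begin{enumthm}
\item\label{it:tail} $Y$ contains the $F$-set $\{0,\dotsc,n-1\}$, and $t$
 fixes $0,\dotsc,n-2$ but not $n-1$.
\item\label{it:alt} $\Gamma$ acts on $Y$ by even permutations. The set
 $\Delta=Y\setminus\{0\}$ has odd size, and $\Gamma_0$ induces
 $\Alt(\Delta)$ on it.
\item\label{it:fix} $F$ has a fixed point in $\Delta$.
\item\label{it:loops} There are fixed points $w_1,\dotsc,w_u\in\Delta$ of
 $tr$ such that the $2u$ orbits $w_iR$ and $w_itR$ are pairwise distinct
 regular $R$-orbits.
\end{enumthm}
\end{thm}

Before proving this, we describe the pieces from which $Y$ is built. Let
$Y_j$ be the $F$-set of words of length $j$ in the letters
$0,\dotsc,n-1$ without repetitions. For $0\leq j\leq n-2$, the words in
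$Y_j$ that avoid the letter $n-1$ form one $R$-orbit. An $R$-orbit
isomorphic to this one is said to have \textbf{type} $j$. The remaining
words in $Y_j$ form $j$ orbits of type $j-1$. Orbits of type $0$ are
points, and orbits of type $n-2$ are regular.

The set $Y_n$ is the union of regular $R$-orbits $O_1,\dotsc,O_n$, where
$O_i$ consists of the words with $n-1$ in position $i$. It is also the
union of $F_0$-orbits $Z_1,\dotsc,Z_n$, where $Z_j$ consists of the words
with $0$ in position $j$. Clearly $O_i$ meets $Z_j$ whenever $i\neq j$. A
permutation $\tau$ of the positions $1,\dotsc,n$ acts on $Y_n$, commutes
with $F$, and maps $O_i$ to $O_{i\tau}$ and $Z_j$ to $Z_{j\tau}$.

We will form a disjoint union of such pieces and define $t$ step by step.
An $R$-orbit on which $t$ is not yet defined is \textbf{open}. To
\textbf{glue} two distinct open orbits by an $R$-isomorphism means to let
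$t$ act as this isomorphism on the first orbit and as its inverse on the
second. To \textbf{fold} an open orbit $O_i$ by a transposition $(j,j')$
of positions, with $j,j'\neq i$, means to let $t$ act on $O_i$ as this
transposition. This joins $Z_j$ to $Z_{j'}$. At the very end, $t$ is
defined to be the identity on all orbits which are still open.

We call a set \textbf{connected} if any two of its points can be joined
using $F_0$ and the part of $t$ already defined. The following two
operations preserve connectedness.

\begin{enumerate}[label=(\Alph*)]
\item\label{op:A} \emph{Add a copy of $Y_n$, glue an old open regular
 orbit to its orbit $O_1$, and fold its orbit $O_3$ by $(1,4)$.} The
 gluing joins each $Z_j$ with $j\neq1$ to the old part, and the folding
 joins $Z_1$ to $Z_4$. One open regular orbit is used up, and
 $n-2\geq2$ new ones appear, among them $O_2$ and $O_4$.
\item\label{op:B} \emph{Add a copy of $Y_j$, where $0\leq j\leq n-2$, and
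 glue its orbit of type $j$ to an old open orbit of type $j$.} As
 $j\leq n-2$, every $F_0$-orbit on $Y_j$ contains a word avoiding $n-1$,
 and so is joined to the old part. We obtain $j$ new open orbits of type
 $j-1$.
\end{enumerate}

Let $\tau$ be a permutation of the positions with $2\tau=1$. A
\textbf{string} of length $\ell$ with twist $\tau$ consists of copies
$C_1,\dotsc,C_\ell$ of $Y_n$, added successively by~\ref{op:A}, where the
orbit $O_2$ of $C_c$ is glued to the orbit $O_1$ of $C_{c+1}$ by $\tau$.
Nothing else is glued to a string, so that finally $t$ is the identity on
its orbits $O_i$ with $i\geq4$, and on the orbit $O_2$ of $C_\ell$. Put
$e=(3\cdot n!)!$.

\begin{lemma}\label{l:strings}
\leavevmode
\begin{enumthm}
\item If $\tau=(1,2)$ and $\ell>e$, then $(rt)^e$ moves some point of the
 string.
\item If $\tau$ is the $3$-cycle $2\mapsto1\mapsto4\mapsto2$, then
 $(rt)^e$ fixes every point of $C_3\cup\dotsb\cup C_\ell$.
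\end{enumthm}
\end{lemma}

\begin{proof}
Say that a word has shape $[i,j]$ if $n-1$ is in position $i$ and $n-2$
is in position $j$. Then $r$ changes the shape $[i,j]$ to $[j,i]$. In the
first case, $rt$ maps a word of shape $[1,2]$ in $C_c$ to a word of shape
$[1,2]$ in $C_{c+1}$ for $c<\ell$, and the claim follows.

In the second case, start with a word of shape $[1,j]$ in $C_c$, and
apply $r$ and $t$ alternately. The shapes we meet are
\begin{align*}
 j\geq4&\colon\quad [1,j],\ [j,1];\\
 j=3&\colon\quad [1,3],\ [3,1],\ [3,4],\ [4,3];\\
 j=2&\colon\quad [1,2],\ [2,1],\ [1,4],\ [4,1].
\end{align*}
Only in the last line do we leave $C_c$, and there we pass to $C_{c+1}$
(if $c=\ell$, we stop at $[2,1]$). Each walk ends at a fixed point of
$t$. Now a shortest path between two points of an $\erz{r,t}$-orbit uses
$r$ and $t$ alternately. If such a path enters $C_c$ from the part
constructed before $C_c$, it does so by applying $t$, at a word of shape
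$[1,j]$. Hence it cannot reach $C_{c+2}$. It follows that an
$\erz{r,t}$-orbit which meets $C_3\cup\dotsb\cup C_\ell$ lies in three
consecutive copies. It has at most $3\cdot n!$ points, so $(rt)^e$ is
trivial on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:actions}]
Begin with one copy of $Y_n$, and fold $O_i$ by $(i+1,i+2)$ for
$1\leq i\leq n-1$, reading positions modulo $n$. This set is connected,
and $O_n$ is open. By repeating~\ref{op:A}, we provide as many open
regular orbits as are needed below.

Add $u$ more copies of $Y_n$ by~\ref{op:A}, and in each of them glue
$O_2$ to $O_4$ by the transposition $(2,4)$. A word $w$ of shape $[2,4]$
in such a copy satisfies $wt=wr$. This gives~\ref{it:loops}. Next add a
string of length $e+1$ with twist $(1,2)$. Then use~\ref{op:B} repeatedly
to obtain a connected set having at least one open regular orbit, one
open orbit of type $1$, and $2\cdot n!+3$ open orbits of type $0$.

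Now add a copy $\{0,\dotsc,n-1\}$ of $Y_1$, glue its point $n-1$ to an
open orbit of type $0$, and let $t$ fix its other points. This
gives~\ref{it:tail}, and the complement of the point $0$ is connected. We
make three adjustments, in this order. If $s_0$ acts as an odd
permutation, add one more copy of $Y_1$ by~\ref{op:B}. Then add between
$1$ and $2\cdot n!$ copies of $Y_0$ by~\ref{op:B}, so that the number of
points becomes congruent to $2$ modulo $2\cdot n!$. This
gives~\ref{it:fix}. Finally, if the number of transpositions in $t$ is
odd, glue two open orbits of type $0$. Now $s_0$ and $t$ are even, and so
are $s_1,\dotsc,s_{n-2}$, being conjugate to $s_0$.

We complete $Y$ by adding a string of even length $\ell$ with twist
$2\mapsto1\mapsto4\mapsto2$. Every copy in the string adds the same
number of transpositions to a given generator, so all generators remain
even. We have $\abs\Delta=d_0+\ell\cdot n!$, where $d_0$ is independent
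of $\ell$ and $d_0\equiv1\pmod{2\cdot n!}$. By Dirichlet's theorem,
$\abs\Delta$ is prime for infinitely many even $\ell$. For these $\ell$,
the transitive action of $\Gamma_0$ on $\Delta$ is primitive. By
Lemma~\ref{l:strings}, the element $(rt)^e\in\Gamma_0$ acts nontrivially
and moves at most $d_0+2\cdot n!$ points. So~\ref{it:alt} holds for large
$\ell$, by Theorem~\ref{t:jordan}\ref{it:mindeg}.
\end{proof}

\section{Polytopes from permutation groups}
\label{sec:lift}

Let $K\leq\Sym(X)$ be a finite transitive permutation group and $x\in X$.
We call $(K,X)$ \textbf{admissible} if $K_x\leq K'$ and there are
homomorphisms
\[ \phi\colon\Gamma_0\to K\qquad\text{and}\qquad\Phi\colon F\to K \]
which agree on $F_0$ and satisfy $\phi(\Gamma_0)=K_x$. The group $K$
itself need not be generated by involutions. For example, every regular
permutation group is admissible, with $\phi$ and $\Phi$ trivial.

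\begin{thm}\label{t:lift}
Let $(K,X)$ be admissible. Let $Y$ be a sufficiently large $\Gamma$-set
as in Theorem~\ref{t:actions}, with $u=\abs K$. Set $G=\Alt_K(Y)$ and
$\Omega=X\times Y$. Then the action of $\Gamma$ on $Y$ lifts to an
epimorphism $\Gamma\to G$ such that all components of the image of
$f\in F$ equal $\Phi(f)$, and the following hold.
\begin{enumthm}
\item\label{it:stab} The image of $\Gamma_0$ is $K_x\times\Alt_K(\Delta)$,
 the stabilizer of $(x,0)\in\Omega$ in $G$.
\item\label{it:poly} The images of the $s_i$ make $G$ a string C-group.
 Its polytope has vertex set $\Omega$, and its facets are simplices.
\item\label{it:ring}
 $\End_{\RR G}(\RR\Omega)\cong\End_{\RR K}(\RR X)\times\RR$, and so
 $\RC(G,\Omega)\cong\RC(K,X)\times\RR_{\geq0}$.
\item\label{it:again} $(G,\Omega)$ is admissible.
\end{enumthm}
\end{thm}

\begin{proof}
We lift $F$ to $K\wr\Sym(Y)$ as stated. A lift of $t$ with components
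$c_y$ has square $1$ and commutes with the lift of $R$ if and only if
\begin{equation}\label{eq:cocycle}
 c_{yt}=c_y^{-1}\quad\text{and}\quad c_{yg}=c_y^{\Phi(g)}
 \qquad(y\in Y,\ g\in R).
\end{equation}
Index the points in Theorem~\ref{t:actions}\ref{it:loops} as $w_a$ with
$a\in K$. For $g\in R$, put
\[ c_{0g}=\phi(t)^{\Phi(g)},\qquad
   c_{w_ag}=\bigl(a\,\Phi(r)^{-1}\bigr)^{\Phi(g)},\qquad
   c_{w_atg}=c_{w_ag}^{-1}, \]
and put $c_y=1$ at all other points. The first formula is well defined:
the stabilizer of $0$ in $R$ is $\erz{s_1,\dotsc,s_{n-3}}$, which
commutes with $t$, and on which $\phi$ and $\Phi$ agree. The other two
are well defined because the orbits are regular and distinct. They also
differ from $0R$, which is not regular. Now~\eqref{eq:cocycle} holds, and
we have a homomorphism $\Gamma\to K\wr\Sym(Y)$.

Its image lies in $G$. Indeed, all generators act evenly on $Y$. The
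product of the components of $s_i\in F$ is $\Phi(s_i)^{\abs Y}=1$, as
$\abs Y$ is even. The components of $t$ are conjugates of
$\phi(t)\in K'$, pairs of mutually inverse elements, and ones.

Let $H$ be the image of $\Gamma_0$. It fixes $0\in Y$, and the component
at $0$ is given by $\phi$, as this is so for the generators. Thus
$H\leq K_x\times(K\wr\Sym(\Delta))$, and $H$ projects onto $K_x$. The
element $tr$ fixes $w_a$ and has component $c_{w_a}\Phi(r)=a$ there. By
Lemma~\ref{l:generate}, $H$ contains $1\times\Alt_K(\Delta)$. Since
$K_x\leq K'$, the stabilizer of $(x,0)$ in $G$ is
$K_x\times\Alt_K(\Delta)$, and so it equals $H$. Moreover, $H$ is
transitive on $X\times\Delta$, and $s_0$ maps $X\times\{0\}$ onto
$X\times\{1\}$. So the image of $\Gamma$ is transitive on $\Omega$ and
contains a point stabilizer of $G$. It is therefore equal to $G$. This
also proves~\ref{it:stab}.

The group $F$ acts faithfully on $\{0,\dotsc,n-1\}\subseteq Y$, and $t$
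acts nontrivially on $Y$. Hence $G$ is a string group, in which
$s_0,\dotsc,s_{n-2}$ generate the group $F$ of the simplex. For
$1\leq j\leq n-1$, the subgroup $\erz{s_j,\dotsc,s_{n-1}}$ of $G$ fixes
the points $0,\dotsc,j-1$ of $Y$. The pointwise stabilizer of these
points in $F$ is $\erz{s_j,\dotsc,s_{n-2}}$. Now~\ref{it:poly} follows
from Lemma~\ref{l:criteria}\ref{it:flag} and~\ref{it:stab}.

The orbits of $H$ on $\Omega$ are $X\times\Delta$ and the orbits of $K_x$
on $X\times\{0\}$. So $G$ has the same centralizer ring as
$K\wr\Sym(Y)$, and the rest is the usual computation for wreath products.
The invariant matrices are
\[ A\otimes I_Y+c\,J_X\otimes(J_Y-I_Y)\qquad
   (A\in\End_{\RR K}(\RR X),\ c\in\RR), \]
where $I$ and $J$ denote identity and all-one matrices. Write
$\RR X=\RR\mathbf1\oplus\mathbf1^\perp$, and likewise for $Y$. If $A$
acts as the scalar $\lambda$ on $\mathbf1$ and as $A_0$ on
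$\mathbf1^\perp$, then the above matrix acts as
\[ A_0\otimes I_Y,\qquad \lambda-c\abs X,\qquad
   \lambda+c\abs X(\abs Y-1) \]
on $\mathbf1^\perp\otimes\RR Y$, on $\mathbf1\otimes\mathbf1^\perp$ and
on $\mathbf1\otimes\mathbf1$, respectively. The two scalars can be chosen
independently. So the centralizer ring is
$\End_{\RR K}(\mathbf1^\perp)\times\RR\times\RR$, which
gives~\ref{it:ring}.

Finally, $G$ is perfect and acts faithfully on $\Omega$. The restrictions
of $\Gamma\to G$ to $\Gamma_0$ and $F$ show that~\ref{it:again} holds.
\end{proof}

The special case of a regular group will be used to verify admissibility
in the next section.

\begin{cor}\label{c:quotient}
For every finite group $A$, there are arbitrarily large sets $\Delta$ of
odd size and epimorphisms $\Gamma_0\to\Alt_A(\Delta)$ whose restriction
to $F_0$ extends to a homomorphism $F\to\Alt(\Delta)\leq\Alt_A(\Delta)$.
\end{cor}

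\begin{proof}
Apply Theorem~\ref{t:lift} to the regular action of $A$, with $\phi$ and
$\Phi$ trivial. Then $\Gamma_0$ maps onto $\Alt_A(\Delta)$, and $F_0$
maps into $\Alt(\Delta)$. Let $y\in\Delta$ be fixed by $F$. As $F_0$
fixes both $0$ and $y$, the $F_0$-set $\Delta=Y\setminus\{0\}$ is
isomorphic to $Y\setminus\{y\}$. On the latter set, $F$ acts by even
permutations.
\end{proof}

\section{Permutation groups with prescribed multiplicities}
\label{sec:prescribed}

Let $\DD_1,\dotsc,\DD_k$ and $m_1,\dotsc,m_k\geq2$ be as in the Main
Theorem, and set
\[ \mathcal A=\mat_{m_1}(\DD_1)\times\dotsm\times\mat_{m_k}(\DD_k). \]

\begin{thm}\label{t:prescribed}
There is an admissible permutation group $(K,X)$ such that
$\End_{\RR K}(\RR X)$ is the direct product of $\mathcal A$ and some
division algebras.
\end{thm}

Let us first see that this is all we need.

\begin{proof}[Proof of the Main Theorem]
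Let $N_0-1$ be the number of division algebras in
Theorem~\ref{t:prescribed}, and let $N\geq N_0$. By
Theorem~\ref{t:lift}\ref{it:again}, we can apply Theorem~\ref{t:lift}
$N-N_0+1$ times in succession, starting with $(K,X)$. We obtain a regular
polytope of rank $n$ whose facets are simplices and whose group is
faithful on the vertices. Its centralizer ring is the product of
$\mathcal A$ and $N$ division algebras. The assertions about the
characters and the cone follow as explained in
Section~\ref{sec:prelim}. Varying the size of $Y$ in the last step gives
infinitely many polytopes.
\end{proof}

For $k=0$, the trivial group proves Theorem~\ref{t:prescribed}, so assume
$k\geq1$. The idea of the proof is to induce a multiplicity free
permutation module from a normal subgroup, in such a way that the only
constituents which become conjugate are those we have chosen.

Let $J$ be the disjoint union of sets $J_1,\dotsc,J_k$ with
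$\abs{J_i}=m_i$. By a \textbf{frame} we mean an extraspecial group $E$ of
order $2^{1+2d}$, with center $\erz z$, together with elementary abelian
subgroups $U_j$ ($j\in J$) of order $2^d$ which do not contain $z$, and
whose images in $E/\erz z$ are pairwise complementary. Frames are well
known in connection with orthogonal spreads~\cite{ccks97}, and we include
the short construction.

\begin{lemma}\label{l:frame}
Frames exist. For any frame, the module $\RR[U_j\backslash E]$ is a
direct sum of pairwise non-isomorphic absolutely simple modules. If
$\Lambda_j$ is the set of their isomorphism types, then
$\Lambda_j\cap\Lambda_{j'}=\{1,V\}$ for $j\neq j'$, where $1$ is the
trivial module and $V$ is a fixed module on which $z$ acts as $-1$.
\end{lemma}

\begin{proof}
Choose distinct elements $\theta_j$ ($j\in J$) of a field $\FF_q$ of
characteristic $2$, and let $\Tr\colon\FF_q\to\FF_2$ be the trace. On
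$E=\FF_q^2\times\FF_q^2\times\FF_2$ define
\[ (u,v,\eps)(u',v',\eps')=
   \bigl(u+u',\ v+v',\ \eps+\eps'+\Tr\det(u,v')\bigr). \]
The commutator form $\Tr(\det(u,v')+\det(u',v))$ is non-degenerate, so
$E$ is extraspecial, with $z=(0,0,1)$. The elements $(u,\theta_ju,\eps)$
form a subgroup of exponent $2$. Let $U_j$ be a complement to $\erz z$ in
this subgroup. This gives a frame.

In any frame, the fixed space of $z$ on $\RR[U_j\backslash E]$ is the sum
of the linear characters of $E/U_j\erz z$, each occurring once. Only the
trivial one occurs for two different $j$, since $U_jU_{j'}\erz z=E$. The
$(-1)$-eigenspace of $z$ has dimension $2^d$. So its complexification is
the unique faithful simple $\CC E$-module. Hence this eigenspace is
absolutely simple, and its isomorphism type $V$ is independent of $j$.
\end{proof}

We need frames on which a large alternating group acts. Fix a frame
$(E^\circ,U_j^\circ)$ with center $\erz{z^\circ}$, and let $\Delta$ be a
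set of odd size at least $5$. Let $E$ be the base group of
$\Alt_{E^\circ}(\Delta)$, taken modulo the subgroup of all elements of
$\erz{z^\circ}^\Delta$ whose components have product $1$. Let $U_j$ be
the image in $E$ of the base group of $\Alt_{U_j^\circ}(\Delta)$.

\begin{lemma}\label{l:power}
$(E,U_j)$ is a frame. The group $L=\Alt(\Delta)$ acts on $E$ and leaves
each $U_j$ invariant.
\end{lemma}

\begin{proof}
The image of $\erz{z^\circ}^\Delta$ in $E$ is a central subgroup $\erz z$
of order $2$. The quotient $E/\erz z$ is the space of all tuples in
$(E^\circ/\erz{z^\circ})^\Delta$ with sum zero, and the commutator form
is the restriction of the orthogonal sum of the forms on the factors. The
orthogonal complement of this space consists of the constant tuples. As
$\abs\Delta$ is odd, no nonzero constant tuple has sum zero. So $E$ is
extraspecial. The group $U_j$ is elementary abelian and maps
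isomorphically onto the space of tuples with sum zero whose entries lie
in the image of $U_j^\circ$. These subspaces have half the dimension and
intersect pairwise trivially. The last assertion is clear.
\end{proof}

We now define the permutation group. Put $T_i=T(\DD_i)$, let
$\eps_i\in T_i$ be the element $-1$, and let $B_i=T_i/\erz{\eps_i}$. Let
$C=(\ZZ/3\ZZ)^J$, with standard basis $e_j$ ($j\in J$). The property of
$C$ that we use is:
\begin{equation}\label{eq:sidon}
 \text{if $j\neq j'$, then $e_{j'}-e_j$ is nonzero and determines $j$ and
 $j'$.}
\end{equation}
The abelian group $B=B_1\times\dotsm\times B_k\times C$, written
additively, acts on the disjoint union $I$ of the sets $I_i=B/B_i$. For
$j\in J_i$, we mark the point $\omega_j=e_j+B_i\in I_i$. The group
$T=T_1\times\dotsm\times T_k\times C$ maps onto $B$, with kernel
$Z=\erz{\eps_1,\dotsc,\eps_k}$, and so acts on $P=E^I$ by permuting the
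factors. Let $z_i\in P$ have the entry $z$ at the points of $I_i$ and $1$
elsewhere. Define
\begin{align*}
 \Pi&=P\rtimes T,\\
 P_0&=\{p\in P\mid p_{\omega_j}\in U_j\text{ for all }j\in J\},\\
 \Pi_0&=P_0\times\erz{z_1\eps_1,\dotsc,z_k\eps_k},
\end{align*}
and let $X=\Pi_0\backslash\Pi$. The elements $z_i\eps_i$ are central in
$\Pi$, and so they act trivially on $X$.

\begin{lemma}\label{l:ring}
$\End_{\RR\Pi}(\RR X)\cong\mathcal A\times\mathcal D$, where $\mathcal D$
is a direct product of division algebras.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:frame},
\[ \RR[P_0\backslash P]=\bigoplus_{\lambda\in\Lambda}V_\lambda,
   \qquad\Lambda=\prod_{j\in J}\Lambda_j. \]
Here $V_\lambda$ is the tensor product of the modules $\lambda_j$, where
the factor of $P$ at $\omega_j$ acts on $\lambda_j$ and the unmarked
factors act trivially. The $V_\lambda$ are absolutely simple and pairwise
non-isomorphic. We extend them to $PZ=P\times Z$ by letting $\eps_i$ act
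like $z_i$. Inducing in two steps, we get
\[ \RR X\cong\bigoplus_{\lambda\in\Lambda}M_\lambda,\qquad
   M_\lambda=\Ind_{PZ}^{\Pi}V_\lambda. \]
The \emph{support} of $\lambda$ is the set of $j$ with $\lambda_j\neq1$.
Let $v_j\in\Lambda$ be the element with support $\{j\}$ and entry $V$ at
$j$.

We determine when an element $b\in B=\Pi/PZ$ conjugates the $P$-module
$V_\lambda$ to $V_\mu$. Write $b=\beta+c$ with
$\beta\in B_1\times\dotsm\times B_k$ and $c\in C$. If $j\in J_i$ is in
the support of $\lambda$, then $\omega_j+b=\omega_{j'}$ for some
$j'\in J_i$ with $\mu_{j'}=\lambda_j$. Hence
\[ \beta\in B_i\qquad\text{and}\qquad c=e_{j'}-e_j. \]
If $c=0$, then always $j'=j$, and $\mu=\lambda$. If $c\neq0$ and
$\lambda$ is not trivial, then~\eqref{eq:sidon} shows that the support of
$\lambda$ is $\{j\}$. As $\lambda_j\in\Lambda_j\cap\Lambda_{j'}$, we then
have $\lambda=v_j$ and $\mu=v_{j'}$.

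So for $\lambda\neq\mu$, the modules $M_\lambda$ and $M_\mu$ have no
common constituent, even over $P$, unless $\lambda=v_j$ and $\mu=v_{j'}$
with $j$ and $j'$ in the same set $J_i$. In that case they are
isomorphic, because $e_{j'}-e_j\in C$ conjugates $V_\lambda$ to $V_\mu$
as modules over $PZ$.

The same computation gives the stabilizer $B_\lambda$ of $V_\lambda$ in
$B$. Let $\Pi_\lambda$ be its preimage in $\Pi$. The
$V_\lambda$-homogeneous component of $M_\lambda$ is
$\Ind_{PZ}^{\Pi_\lambda}V_\lambda$, so Frobenius reciprocity yields
\[ \End_{\RR\Pi}(M_\lambda)\cong
   \End_{\RR\Pi_\lambda}\bigl(\Ind_{PZ}^{\Pi_\lambda}V_\lambda\bigr). \]
There are three cases.

If the support of $\lambda$ is empty, then $B_\lambda=B$, and the
endomorphism ring is $\RR B$, a product of fields.

If the support meets two of the sets $J_i$, then $B_\lambda=0$, and the
endomorphism ring is $\RR$.

If the support is nonempty and contained in $J_i$, then $B_\lambda=B_i$
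and $\Pi_\lambda=PZT_i$. The normal subgroups $E^{I_{i'}}$ and
$\erz{\eps_{i'}}$ with $i'\neq i$ act trivially on $M_\lambda$. Modulo
these, $\Pi_\lambda$ becomes the direct product $E^{I_i}\times T_i$,
since $B_i$ acts trivially on $I_i$. The induced module is
$V_\lambda\otimes\Ind_{\erz{\eps_i}}^{T_i}\eta$, where
$\eta(\eps_i)=\pm1$ is the scalar by which $z_i$ acts on $V_\lambda$. As
$V_\lambda$ is absolutely simple, the endomorphism ring is that of the
second factor. This is the product of fields $\RR B_i$ if $\eta$ is
trivial, and it is $\DD_i$ otherwise. For $\lambda=v_j$, we get $\DD_i$.

Thus the $m_i$ modules $M_{v_j}$ with $j\in J_i$ together contribute
$\mat_{m_i}(\DD_i)$, and every other $M_\lambda$ contributes a product of
division algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prescribed}]
The group
\[ A=\{p\in(E^\circ)^I\mid p_{\omega_j}\in U_j^\circ
       \text{ for all }j\in J\} \]
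does not depend on $\Delta$. Choose $\Delta$ as in
Corollary~\ref{c:quotient} for this group, with
$\abs\Delta\geq4\dim_\RR\mathcal A$, and carry out the above construction
with this set $\Delta$.

Let $L=\Alt(\Delta)$ act on $\Pi$ by acting on all factors of $P=E^I$
simultaneously, and trivially on $T$. This action preserves $\Pi_0$. So
$\Pi\rtimes L$ acts on $X$, with point stabilizer $\Pi_0\rtimes L$. Let
$K\leq\Sym(X)$ be the induced permutation group. Its point stabilizer
$K_x$ is the image of $P_0\rtimes L$.

Now $A$ is a direct product of the groups $U_j^\circ$ and of copies of
$E^\circ$. The base group of $\Alt_A(\Delta)$ is the direct product of
the base groups belonging to these factors, and so it maps
$L$-equivariantly onto $P_0$. We obtain epimorphisms
\[ \Gamma_0\to\Alt_A(\Delta)\to P_0\rtimes L\to K_x. \]
By Corollary~\ref{c:quotient}, the restriction of their composite to
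$F_0$ extends to $F$. Moreover, $K_x$ is perfect, so $K_x\leq K'$. Hence
$(K,X)$ is admissible.

The group $L$ acts by conjugation on the algebra
$\mathcal A\times\mathcal D$ of Lemma~\ref{l:ring}, and
$\End_{\RR K}(\RR X)$ is the subalgebra of fixed elements. Since all
$m_i\geq2$, the ideal $\mathcal A$ is the sum of those simple ideals
which are not division algebras. So $L$ preserves both $\mathcal A$ and
$\mathcal D$. The group $L$ contains an elementary abelian $2$-group of
rank greater than $\dim_\RR\mathcal A$, which $\GL_\RR(\mathcal A)$ does
not. As $L$ is simple, it acts trivially on $\mathcal A$. Therefore
\[ \End_{\RR K}(\RR X)\cong\mathcal A\times\mathcal D^L. \]
The finite-dimensional algebra $\mathcal D^L$ has no nonzero nilpotent
elements, and so it is a direct product of division algebras.
\end{proof}

\begin{remark}
The number $N_0$ given by the proof is very large, and we do not
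determine the smallest possible value. Also, although the groups act
faithfully on the vertices, we do not claim that the faces of our
polytopes are determined by their vertex sets. It would be interesting to
know whether the Main Theorem remains true for polytopes with this
additional property.
\end{remark}

\section{On the realizations of polyhedra}
\label{sec:polyhedra}

In rank $3$ the vertex stabilizer is dihedral, so that it cannot contain
the large wreath products of Theorem~\ref{t:lift}\ref{it:stab}. We do not
know whether the Main Theorem holds in this rank. The following weaker
result shows that there is at least no restriction on the subcones which
can occur together. It sharpens~\cite[Theorem~4.5]{ladisch16} and the
existence result of~\cite{chl22}, both of which concern polyhedra.

\begin{thm}\label{t:rank3}
Let $\DD_1,\dotsc,\DD_k\in\{\RR,\CC,\HH\}$ and $m_1,\dotsc,m_k\geq2$.
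There is a finite abstract regular polyhedron $\mathcal P$ whose group
has distinct real irreducible characters $\sigma_1,\dotsc,\sigma_k$ with
$\DD_{\sigma_i}\cong\DD_i$ and $m_{\sigma_i}=m_i$. In particular,
$\prod_i\psd_{m_i}(\DD_i)$ is a direct factor of $\RC(\mathcal P)$.
\end{thm}

We first treat a single pair $(\DD,m)$, disregarding the intersection
property.

\begin{lemma}\label{l:rank3}
Let $\DD\in\{\RR,\CC,\HH\}$ and $m\geq2$. There are finite string groups
$G=\erz{s_0,s_1,s_2}$ with simple $\RR G$-modules $S$ of arbitrarily
large dimension, such that $\End_{\RR G}(S)\cong\DD$ and the fixed space
of $\erz{s_1,s_2}$ on $S$ has dimension $m$ over $\DD$.
\end{lemma}

\begin{proof}
Put $T=T(\DD)$. Let $\kappa_1,\dotsc,\kappa_u$ be a list containing every
nontrivial element of $T$ once, and the identity $m-1$ times. Then
$u\geq2$. Take a large prime $p>2u$, and let $Y$ consist of the points
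$1,\dotsc,p$ and $2u$ further points $a_\nu,b_\nu$ ($1\leq\nu\leq u$). We
define involutions in $T\wr\Sym(Y)$ which act on $Y$ as follows:
\begin{align*}
 s_0&\colon\quad \textstyle\prod_\nu(2\nu-1,a_\nu)(2\nu,b_\nu),\\
 s_1&\colon\quad \textstyle(2,3)(4,5)\dotsm(p-1,p)\prod_\nu(a_\nu,b_\nu),\\
 s_2&\colon\quad \textstyle(1,2)(3,4)\dotsm(p-2,p-1)\prod_\nu(a_\nu,b_\nu).
\end{align*}
The element $s_1$ has components $\kappa_\nu$ at $a_\nu$ and
$\kappa_\nu^{-1}$ at $b_\nu$. All other components are trivial. Then
$s_0$ and $s_2$ commute, and $G=\erz{s_0,s_1,s_2}$ is transitive on $Y$.

The element $s_1s_2$ induces a $p$-cycle on $Y$, and it fixes $a_\nu$
with component $\kappa_\nu$. As $p>\abs Y/2$, the action on $Y$ is
primitive: in a nontrivial block system, the $p$-cycle would fix every
block, and its support would lie in a single block. By
Theorem~\ref{t:jordan}\ref{it:pcycle}, the image of $G$ contains
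$\Alt(Y)$. Since $\abs Y$ is odd, Lemma~\ref{l:generate} with $K_0=1$
shows that $G\geq\Alt_T(Y)$.

Let $G$ act on $S=\DD^Y$ by monomial matrices. Under the base group of
$\Alt_T(Y)$, the coordinate spaces are simple with endomorphism ring
$\DD$. They are pairwise non-isomorphic, as one sees from the elements
with two components $-1$. Since $G$ permutes them transitively, $S$ is
simple and $\End_{\RR G}(S)\cong\DD$.

A vector is fixed by $s_1$ and $s_2$ if and only if it is constant on
$\{1,\dotsc,p\}$ and, for each $\nu$, has the same entry $v_\nu$ at
$a_\nu$ and $b_\nu$, where $v_\nu\kappa_\nu=v_\nu$. The last equation
forces $v_\nu=0$ unless $\kappa_\nu=1$. So the fixed space has dimension
$1+(m-1)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank3}]
For each $i$, choose $G_i$ and $S_i$ as in Lemma~\ref{l:rank3} for the
pair $(\DD_i,m_i)$, such that the $S_i$ have different real dimensions.
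Let $\ell\geq3$ be a common multiple of the orders of the elements
$s_0s_1$ in the groups $G_i$. Let $G_0$ be the finite Coxeter group
$[\ell,2]$, which is a string C-group. Let $G$ be the mix of these
groups, that is, the subgroup of $G_0\times G_1\times\dotsm\times G_k$
generated by the three tuples of corresponding generators. The subgroup
$\erz{s_0,s_1}$ of $G$ is dihedral of order $2\ell$, so it projects
injectively into $G_0$. By Lemma~\ref{l:criteria}\ref{it:quot}, $G$ is a
string C-group.

The projection $G\to G_i$ is surjective and respects the generators.
Hence the $S_i$ are pairwise non-isomorphic simple $\RR G$-modules, with
endomorphism rings $\DD_i$, and the fixed space of the vertex stabilizer
on $S_i$ has dimension $m_i$ over $\DD_i$. The theorem now follows
from~\eqref{eq:ladisch}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ccks97}
A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor and J.~J. Seidel,
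\emph{$\ZZ_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean
line-sets}, Proc. London Math. Soc. (3) \textbf{75} (1997), 436--480.

\bibitem{chl22}
P.~J. Cameron, A.~Herman and D.~Leemans,
\emph{String C-groups with real Schur index $2$},
J. Pure Appl. Algebra \textbf{226} (2022), no.~8, 107025.
arXiv:2201.01313.

\bibitem{dixonmortimer}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups},
Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{everitt00}
B.~Everitt, \emph{Alternating quotients of Fuchsian groups},
J. Algebra \textbf{223} (2000), 457--476. arXiv:math/9907148.

\bibitem{hermanmonson04}
A.~Herman and B.~Monson,
\emph{On the real Schur indices associated with infinite Coxeter groups},
in: Finite Groups 2003, Walter de Gruyter, 2004, 185--194.

\bibitem{ladisch16}
F.~Ladisch, \emph{Realizations of abstract regular polytopes from a
representation theoretic view}, Aequationes Math. \textbf{90} (2016),
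1169--1193. arXiv:1604.07066.

\bibitem{mcmullen89}
P.~McMullen, \emph{Realizations of regular polytopes},
Aequationes Math. \textbf{37} (1989), 38--56.

\bibitem{mcmullenmonson03}
P.~McMullen and B.~Monson, \emph{Realizations of regular polytopes, II},
Aequationes Math. \textbf{65} (2003), 102--112.

\bibitem{arp}
P.~McMullen and E.~Schulte, \emph{Abstract regular polytopes},
Encyclopedia of Mathematics and its Applications 92,
Cambridge University Press, 2002.

\bibitem{pellicer08}
D.~Pellicer, \emph{CPR graphs and regular polytopes},
European J. Combin. \textbf{29} (2008), 59--71.

\bibitem{schulteweiss06}
E.~Schulte and A.~I. Weiss,
\emph{Problems on polytopes, their groups, and realizations},
Period. Math. Hungar. \textbf{53} (2006), 231--255.

\bibitem{wilton12}
H.~Wilton, \emph{Alternating quotients of free groups},
Enseign. Math. (2) \textbf{58} (2012), 49--60. arXiv:1005.0015.

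\end{thebibliography}

\end{document}
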